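\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

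\begin{document}
\title[Models over number fields of optimal degree]{Complex varieties are homeomorphic to varieties defined over number fields of degree $e^{O(d^n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebraic subset of $\C^n$ or $\P^n_\C$ given by equations of degree at most $d$ is carried, by an ambient semialgebraic homeomorphism, onto an algebraic set defined over a number field of degree at most $\exp(C_nd^n)$. Nothing is assumed about the singularities. For every $n\geq2$ the bound is optimal up to the value of $C_n$.

The proof also shows that these sets have at most $\exp(C_nd^n)$ embedded topological types.
\end{abstract}

\maketitle

\section{Introduction}

Exact computations with an algebraic set take place in the field generated by the coefficients of its equations, and their cost depends on the size of this field. Parusi\'nski and Rond \cite{PR} proved that for topological purposes a number field is enough: every real or complex algebraic set is mapped by an ambient homeomorphism onto one defined over $\overline\Q$. The degree of the field they obtain \cite[Remark 13]{PR} depends on the original coefficients, and it is unbounded even when the dimension and the degrees of the equations are fixed. In this paper we determine, in the complex case, how large the field has to be.

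\begin{thm}\label{main}
For every $n\geq2$ there are constants $C_n>c_n>0$ with the following property. If $V\subset\C^n$ (resp. $V\subset\P^n_\C$) is given by equations of degree at most $d$, then there are an algebraic set $W$ and a homeomorphism $h$ of $\C^n$ (resp. of $\P^n_\C$) such that:
\begin{enumerate}
\item[(i)] $h(V)=W$,
\item[(ii)] $W$ is given by equations of degree at most $d$ whose coefficients lie in a number field of degree at most $\exp(C_nd^n)$,
\item[(iii)] $h$ is semialgebraic.
\end{enumerate}
Conversely, for every large $d$ there is a hypersurface of degree at most $d$ in $\C^n$ (resp. in $\P^n_\C$) that no ambient homeomorphism maps onto an algebraic set, of any degree, defined over a number field of degree less than $\exp(c_nd^n)$.
\end{thm}

\begin{rem}
Theorem \ref{main2} gives more. The equations of $W$ can be taken arbitrarily close to a given system of equations. Moreover, a single Galois stable list of at most $\exp(C_nd^n)$ systems represents all the topological types.
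\end{rem}

The equations have $O(d^n)$ coefficients, and equisingularity is expressed by conditions of degree $d^{O(1)}$ on them. B\'ezout's theorem then gives the bound $\exp(O(d^n\log d))$. The difficulty is to remove the logarithm. We work at successive scales $M=2,4,8,\ldots$ At scale $M$ we describe a Whitney stratification of $V$, outside a hypersurface of degree $O(d/M)$, by polynomials of degree $M^{O(1)}$ in the coefficients. We preserve this stratification by means of equations that vanish to high order, and so contribute little to the B\'ezout number. After that, the topological type depends on only $O(d^n/M)$ further parameters. Scale $M$ contributes $O(d^nM^{-1}\log M)$ to the logarithm of the degree, and these contributions are summable.

Section \ref{zar} gives the bound with the logarithm, and Section \ref{bez} the B\'ezout inequality we need. Sections \ref{lifts}, \ref{polar} and \ref{fixing} treat one scale. The upper bound is proved in Section \ref{mainsec} and the lower bound in Section \ref{lower}.

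\subsection{Earlier work}
The proof in \cite{PR} rests on Zariski equisingularity \cite{Va,PP}. The existence of some bound depending only on $n$ and $d$ follows from Hardt's theorem \cite{Ha}, by the argument of \cite[\S1.1]{PR}. Computable bounds for the number of topological types are given in \cite{DN}, and growth rates for nonsingular real hypersurfaces are studied in \cite{OK}. Whether $\Q$ or $\Q(i)$ suffices is asked in \cite{Pa21}. For real algebraic sets with isolated singularities, Ghiloni and Savi \cite{GS} obtain models over $\Q$, with no control on the degree and in a larger ambient space.

The result of \cite{PR} also covers real algebraic sets and gives an arc-analytic homeomorphism. We keep these two features only with the weaker bound $\exp(O(d^n\log d))$, see Corollary \ref{crude}. We do not know whether the logarithm is needed there.

Several of our steps adapt known ideas. Lemma \ref{bezout} follows the ratio of degree to multiplicity, as in the method of hypertangent divisors \cite{Pu}. Proposition \ref{disc} is in the spirit of Teissier's specialization of integral dependence \cite{Te} and of the relation between discriminants and Euler characteristics \cite{Di,Pa91,Es,MH}. Proposition \ref{construction} combines degree reduction, as in the polynomial method \cite{GK}, with deflation \cite{Le}. The lower bound uses von Staudt's encoding of addition by incidences.

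\subsection*{Notation}
We fix $n\geq2$. The constants implied by $O(\cdot)$ depend only on $n$, whereas those implied by $\lesssim$ may depend on the local situation.

In Sections \ref{zar}--\ref{mainsec} we fix positive integers $d_1,\ldots,d_s$, and $d\geq2$ denotes their sum. Let $\A$ be the affine space of tuples $f=(f_1,\ldots,f_s)$ of forms of these degrees in $x_0,\ldots,x_n$. Its dimension $N$ is $O(d^n)$. A \emph{system} is a tuple with all $f_i\neq0$, and we put $\phi=f_1\cdots f_s$. We identify forms with polynomials on $\C^n=\{x_0=1\}$, and we give the torus $\T=(\C^*)^n$ its invariant metric. Two systems are \emph{equivalent}, $f\sim f'$, if a semialgebraic homeomorphism of $\P^n$ preserves $\{x_0=0\}$ and maps each $\{f_i=0\}$ onto $\{f_i'=0\}$. There are finitely many classes by \cite{Ha}.

For $z\in\C^L$, let $T_z$ be the smallest algebraic set defined over $\Q$ that contains $z$. It has pure dimension equal to the transcendence degree of $\Q(z)$, and it is smooth at $z$. The degree of a pure dimensional set is the sum of the degrees of its components.

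\section{Zariski equisingularity with bounds}\label{zar}

We first count degrees in the construction of \cite{PR}. In this section $\K=\R$ or $\C$, and equivalence refers to homeomorphisms of $\P^n_\K$. Put $\beta=\frac12(2d+2)^{2^{n+1}}$.

\begin{prop}\label{zariski}
Let $f$ be a system over $\K$. There are a set $\E\subset\Q[\A]$ of $d^{O(1)}$ polynomials of degree at most $\beta$, and $E\in\Q[\A]$, such that $\Sigma=\{\E=0,\ E\neq0\}$ contains $f$ and the equivalence class is locally constant on $\Sigma(\K)$. The homeomorphisms and their inverses can be taken arc-analytic. When $f$ runs over a given finite set, $d^{O(1)}$ pairs $(\E,E)$ suffice.
\end{prop}

\begin{proof}
Start with $F_{n+1}=x_0\phi$. Suppose that $F_j$ is a form of degree $\delta_j>0$ in $j$ variables, with coefficients in $\Q[\A]$, which is nonzero at $f$. After a rational linear change of these variables, the coefficient $e_j$ of the $\delta_j$-th power of the last one is nonzero at $f$. Consider the principal subresultant coefficients of $F_j$ and of its derivative in the last variable. Up to constants and powers of $e_j$, they are the generalized discriminants of $F_j/e_j$. Let $F_{j-1}$ be the first one that is nonzero at $f$, and put in $\E$ the coefficients of the preceding ones. Stop at a form of degree $0$, and let $E$ be its product with the $e_j$.

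These subresultant coefficients are forms of degree at most $\delta_j^2$, and they have degree at most $2\delta_j$ in the coefficients of $F_j$. So $\E$ has $d^{O(1)}$ members, of degree at most $s\prod_j2\delta_j\leq\beta$. The linear changes can be chosen for finitely many $f$ at once. Then $(\E,E)$ depends only on the indices of the selected subresultants.

By resolution of singularities, applied also to the successive singular loci, $\Sigma(\K)$ is the image of a nonsingular algebraic set under a proper regular map. Over this set the $F_j/e_j$ form a homogeneous Zariski equisingular family. Such a family is locally trivial, by semialgebraic homeomorphisms of $\P^n_\K$ that are arc-analytic together with their inverses and respect the zero set of every factor of $F_{n+1}$ (\cite{Va,PP}, in the form stated in \cite[\S3]{PR}). Properness gives the result on $\Sigma(\K)$.
\end{proof}

Let $Y\subset\C^L$ be pure dimensional and defined over $\Q$. Cutting $Y$ transversally by rational affine subspaces, we see that
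\begin{equation}\label{dense}
\text{the points $y\in Y$ with $[\Q(y):\Q]\leq\deg Y$ are dense in $Y$.}
\end{equation}

\begin{cor}\label{crude}
Every system $f$ over $\K$ is a limit of arc-analytically equivalent systems $f'$ over $\K$ with
$$[\Q(f'):\Q]\leq(2d+2)^{2^{n+1}N}=\exp(O(d^n\log d)).$$
\end{cor}

\begin{proof}
If $\K=\C$, apply \eqref{dense} to a $\Q$-irreducible component of $\{\E=0\}$ through $f$. Its degree is at most $\beta^N$.

If $\K=\R$, let $Q$ be the sum of the squares of the members of $\E$, and let $a$ be a general rational point close to $f$. As $\lambda\to+\infty$, the minimizers of $|y-a|^2+\lambda Q(y)$ accumulate at a point $f'$ with $Q(f')=0$ and $|f'-a|\leq|f-a|$. They lie on the curve $\{2(y-a)+\lambda\nabla Q(y)=0\}\subset\C^{N+1}$, of degree at most $(2\beta)^N$. The finite limits of $y$ along this curve as $\lambda\to\infty$ form a Galois stable set of at most $(2\beta)^N$ points, which contains $f'$.
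\end{proof}

\section{A B\'ezout inequality}\label{bez}

\begin{lem}\label{bezout}
Let $\mathcal Z\subset\C^L$ be a finite set such that the $T_z$, $z\in\mathcal Z$, are distinct. For $1\leq i\leq r$, let $F_i\in\Q[y]$ have degree at most $D_i$ and vanish to order at least $k_i\geq1$ at every point of $\mathcal Z$. Suppose that
$$\dim_z\{F_1=\cdots=F_i=0\}\leq\dim T_z+p_i\qquad(z\in\mathcal Z,\ 0\leq i\leq r),$$
with $p_r=0$. Then
$$\sum_{z\in\mathcal Z}\deg T_z\leq\sum_R\prod_{i\in R}\frac{D_i}{k_i},$$
where $R$ runs over the subsets of $\{1,\ldots,r\}$ such that $|R\cap(i,r]|\leq p_i$ for all $i$.
\end{lem}

\begin{proof}
Let $\omega(i,q)$ be the analogous sum over the sets $R\subset(i,r]$ with $q$ elements that satisfy the constraints of index at least $i$. For a $\Q$-irreducible set $Y\subset\{F_1=\cdots=F_i=0\}$ put
$$\sigma(Y,q)=\sum\mult_z(Y)\deg T_z,$$
the sum being over the $z\in\mathcal Z\cap Y$ with $\dim Y-\dim T_z=q$. We prove $\sigma(Y,q)\leq\omega(i,q)\deg Y$ by descending induction on $i$. The lemma follows by taking $Y=\C^L$ and summing over $q$.

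We may assume that the sum is nonempty, so $q\leq p_i$. If $i=r$, then $q=0$ and $Y=T_z$ for a single $z$, and the inequality is clear. Let $i<r$. If $F_{i+1}$ vanishes on $Y$, the induction hypothesis applies directly. Otherwise $F_{i+1}$ cuts on $Y$ a cycle $\sum m_{Y'}Y'$ of degree at most $D_{i+1}\deg Y$. Its multiplicity at $z$ is at least $k_{i+1}\mult_zY$ \cite[Corollary 12.4]{Fu}. Hence
$$k_{i+1}\sigma(Y,q)\leq\sum m_{Y'}\sigma(Y',q-1)\leq D_{i+1}\,\omega(i+1,q-1)\deg Y,$$
and we adjoin $i+1$ to the sets $R$.
\end{proof}

\section{Logarithmic lifts}\label{lifts}

Let $\G$ be a finite set of nonzero holomorphic functions on a connected Hermitian manifold, and let $U$ be the dense open set where none of them vanishes. A holomorphic map $\pi$ to $\C^k$ is \emph{$\G$-submersive} on an open set if there is a constant $A$ with the following property: at each point $p$ of this set lying in $U$, every $w\in\C^k$ has a lift $v$ such that
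\begin{equation}\label{lift}
\dd\pi(v)=w,\qquad|v|\leq A|w|,\qquad|v(\log g)|\leq A|w|\quad(g\in\G).
\end{equation}
For finite sets $I,J$ of functions, write $\|I\|=\max_{g\in I}|g|$, and let $X(I,J)$ be the set of points near which $\|I\|/\|J\|$ is unbounded. In the algebraic case it is algebraic. Indeed, it is the union of the images of those components $D$ of the exceptional divisor of the normalized blowing-up of $(J)$ for which $\ord_DI<\ord_DJ$.

\begin{lem}\label{transport}
Suppose that $\pi$ is $\G$-submersive near $p_0$. For every $p$ near $p_0$ and every small $w$ there is a point $p'$ such that $\pi(p')=\pi(p)+w$, $\operatorname{dist}(p,p')\leq2A|w|$, and
$$g(p')=e^{\theta_g}g(p)\quad\text{with}\quad|\theta_g|\leq2A|w|\qquad(g\in\G).$$
If $I,J\subset\G$ and $p\in X(I,J)$, we can take $p'\in X(I,J)$. If moreover $X(I,J)$ is smooth at $p$, every $w$ has a lift $v$ tangent to it with $|v|\leq2A|w|$ and $|v(g)|\leq2A|w||g(p)|$ for $g\in\G$.
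\end{lem}

\begin{proof}
A partition of unity gives a smooth vector field on $U$ satisfying \eqref{lift} with $2A$ in place of $A$. Its flow cannot reach a zero of any $g$. This settles the case $p\in U$. In general take $p_\nu\to p$ in $U$, with $\|I(p_\nu)\|/\|J(p_\nu)\|\to\infty$ if $p\in X(I,J)$, and pass to a subsequence along which the $p_\nu'$ and the $\theta_g$ converge. For the last assertion, replace $w$ by $tw$ and let $t\to0$.
\end{proof}

We say that $p'$ is obtained from $p$ by \emph{transport}. The same members of $\G$ vanish at $p$ and at $p'$. If the projection $\W\times\T\to\W$ is $\G$-submersive, the lemma holds uniformly in the $\T$-coordinate, since the metric of $\T$ is complete.

A set $\G\subset\Q[y,x_1,\ldots,x_n]$ has \emph{size} at most $m$ if it has at most $m$ members, each of degree at most $m$ in $y=(y_1,\ldots,y_L)$ and at most $md$ in $x$.

\begin{prop}\label{disc}
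Let $\G$ have size at most $m$ and contain $x_1,\ldots,x_n$. Let $z\in\C^L$ be such that $g(z,\cdot)\neq0$ for all $g\in\G$. There are $\mu\leq D=m^{O(1)}d^n$ and $\Delta_1,\ldots,\Delta_\mu\in\Q[y]$, of degree at most $D$, such that:
\begin{enumerate}
\item[(i)] $\Delta_k$ vanishes to order at least $k$ at $z$,
\item[(ii)] if $B$ is a smooth irreducible variety with a morphism to $\{\Delta_1=\cdots=\Delta_\mu=0\}$, every $b_0\in B$ over $z$ has a neighborhood $\W$ such that $\W\times\T\to\W$ is $\G$-submersive.
\end{enumerate}
When $z$ runs over a given finite set, the $\Delta_k$ can be taken to depend only on $\mu$.
\end{prop}

\begin{proof}
Let $G_y$ be the product of $x_0$ and of the homogenizations in $x$ of the members of $\G$. Its degree $e$ is at most $m^2d+1$. The discriminant $\Disc$ of forms of degree $e$ is an irreducible polynomial of degree $\delta=(n+1)(e-1)^n$. Let $\mu$ be its multiplicity at $G_z$, and put $\nu=\delta-\mu$. The projective hypersurface $\{\Disc=0\}$ is dual to a nondegenerate variety, so it is not a cone, and $\nu>0$.

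For a general rational form $Q$ of degree $e$, the polynomial $\Disc(G_z+tQ)$ has a root of order $\mu$ at $t=0$ and $\nu$ other roots, all simple. One $Q$ works for finitely many $z$. Let $\Delta_k(y)$ be the coefficient of $t^{\mu-k}$ in $\Disc(G_y+tQ)$. Up to a constant it is a derivative of order $\mu-k$ of $\Disc$, evaluated at $G_y$. This gives (i) and the degree bounds.

We prove (ii). For $b$ near $b_0$, $\Disc(G_b+tQ)$ is divisible by $t^\mu$, so it has exactly $\nu$ nonzero roots, all simple. At a simple root, the hypersurface $\{G_b+tQ=0\}$ has a single singular point, which is a node and does not lie on $\{Q=0\}$ (\cite[Chapter 1]{GKZ}, \cite{Di}). We obtain $\nu$ nondegenerate critical points of $G_b/Q$ on $U_b=\{G_bQ\neq0\}$. The total space of the pencil over $t\in\C^*$ is the disjoint union of $U_b$ and $\{G_b=Q=0\}\times\C^*$. Computing its Euler characteristic fiber by fiber gives
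$$\chi(U_b)=(-1)^n\nu.$$

Write $\G\cup\{Q\}=\{g_1,\ldots,g_r\}$. These functions embed $U_b$ as a closed subvariety of $(\C^*)^r$. Consider
$$\mathcal C=\Big\{(b,x,\lambda):\ x\in U_b,\ \lambda\in\C^r,\ \sum\lambda_j\dd_x\log g_j=0\Big\}.$$
Since $x_1,\ldots,x_n\in\G$, this is a vector bundle over an open subset of $B\times\T$, hence irreducible. By \cite[Theorem 1]{Hu}, a general monomial has exactly $(-1)^n\chi$ critical points on a smooth closed $n$-dimensional subvariety of a torus. So $\mathcal C\to B\times\C^r$ is generically finite of degree $\nu$. Let $\lambda^0$ be the exponent vector of $G_b/Q$. The nondegenerate critical points found above extend to $\nu$ disjoint holomorphic sections of this map near $(b_0,\lambda^0)$.

Shrinking $B$, let $\partial$ be one of the vector fields of a regular frame on $B$, and put $\tau=\sum\lambda_j\partial\log g_j$, a regular function on $\mathcal C$. It satisfies its characteristic equation
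\begin{equation}\label{char}
\tau^\nu+a_1(b,\lambda)\tau^{\nu-1}+\cdots+a_\nu(b,\lambda)=0.
\end{equation}
The $a_k$ are rational, homogeneous of degree $k$ in $\lambda$, and holomorphic near $(b_0,\lambda^0)$.

Over a dense Zariski open subset of $B$, the family $(U_b)$ has a smooth proper compactification with a relative normal crossing boundary. There $\partial$ lifts locally to logarithmic vector fields, so $|\tau|\leq A_b|\lambda|$ for general $b$. Hence $a_k$ is a polynomial in $\lambda$ with coefficients in $\C(B)$. By interpolation at points close to $\lambda^0$, these coefficients are holomorphic near $b_0$. Now \eqref{char} gives $|\tau|\leq A|\lambda|$ on $\mathcal C$ over a whole neighborhood $\W$ of $b_0$. By duality, the vector $(\partial\log g_j)_j$ is at distance at most $A$ from the image of $v\mapsto(v\log g_j)_j$, $v\in T_x\T$. Thus $\partial$ has a lift along which all the $\log g_j$, and in particular the $\log x_i$, have derivative bounded by $A$.
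\end{proof}

\section{Stratifications outside a hypersurface of small degree}\label{polar}

Let $\G$ be a finite set of polynomials containing $x_1,\ldots,x_n$. Let $1\leq c\leq n$, let $\pi:\C^n\to\C^{n-c+1}$ be a linear surjection, and let $\omega_\pi$ be the wedge product of the differentials of its components. Denote by $I(\G)$ and $J(\G,\pi)$ the sets of polynomials
$$\Big(\prod_{g\in\G}g\Big)\frac{\dd\log g_1\wedge\cdots\wedge\dd\log g_n}{\dd x_1\wedge\cdots\wedge\dd x_n},\qquad
\Big(\prod_{g\in\G}g\Big)\frac{\omega_\pi\wedge\dd\log g_1\wedge\cdots\wedge\dd\log g_{c-1}}{\dd x_1\wedge\cdots\wedge\dd x_n},$$
where the $g_i$ run over $\G$. Differentials are taken in $x$ only. Since $\dd x_i=x_i\,\dd\log x_i$, the ideal generated by $I(\G)$ contains $J(\G,\pi)$.

\begin{lem}\label{critical}
Suppose that $\G\subset\C[x]\setminus\{0\}$, and put $I=I(\G)$, $J=J(\G,\pi)$.
\begin{enumerate}
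\item[(i)] $\pi$ is $\G$-submersive near $x\in\T$ if and only if $x\notin X(I,J)$. The constant $A$ is controlled by local bounds for $|x|$ and $\|I\|/\|J\|$.
\item[(ii)] For general $\pi$, the set $X(I,J)\subset\T$ has dimension at most $n-c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At a point of $U$, choose $g_1,\ldots,g_{c-1}$ realizing $\|J\|$, and lift $w$ to the vector $v$ that kills these functions. Cramer's rule bounds each $v(\log g)$ in terms of $|x|$ and $\|I\|/\|J\|$. Conversely, take lifts \eqref{lift} of the basis vectors. Up to sign, any $n$-form is the wedge product of $\omega_\pi$ with its contraction by these lifts. This writes each member of $I$ as a combination of members of $J$ with bounded coefficients.

(ii) Let $\rho:\widetilde\T\to\T$ be a log resolution of $\prod g$ which is an isomorphism over $U$. Stratify $\widetilde\T$ by the normal crossing divisor. Consider the covectors $(\rho(q),\xi)$ such that $\rho^*\xi$ is conormal at $q$ to the stratum through $q$. The canonical $1$-form vanishes on this conic constructible set, so its projectivization has dimension at most $n-1$. For general $\pi$, the condition that $\xi$ vanish on $\ker\pi$ lowers the dimension to at most $n-c$. If $x$ is outside the projection of what remains, $\pi\circ\rho$ is a submersion on the strata at every point of the compact set $\rho^{-1}(x)$. Constant vector fields then lift locally to logarithmic ones, and $\pi$ is $\G$-submersive near $x$.
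\end{proof}

\emph{Polar data} for a system $f$ consist of finite sets
$$\G_0=\{x_1,\ldots,x_n,\phi\}\subset\G_1\subset\cdots\subset\G_n=\G\subset\Q[\A][x_1,\ldots,x_n],$$
none of whose members vanishes identically at $f$, and, for $c=1,\ldots,n$, of:
\begin{itemize}
\item a rational linear surjection $\pi_c:\C^n\to\C^{n-c+1}$,
\item bases $I_c,J_c\subset\G_c$ of the $\Q$-linear spans of $I(\G_{c-1})$ and $J(\G_{c-1},\pi_c)$,
\item a set $\mathcal H_c$ of tuples $h=(h_0,h_1,\ldots,h_c)$ of members of $\G_c$, in which $h_0$ is a maximal minor of $\partial(h_1,\ldots,h_c)/\partial x$.
\end{itemize}
Put $N_h=\{h_1=\cdots=h_c=0,\ h_0\neq0\}$. Let $X_c(f)\subset\T$ be the set $X(I_c,J_c)$ formed after specializing to $f$. A polynomial $u\in\C[x]$ is \emph{admissible} for $f$ if
\begin{equation}\label{adm}
\dim\Big(X_c(f)\setminus\Big(\{u=0\}\cup\bigcup_{h\in\mathcal H_c}N_h\Big)\Big)<n-c\qquad(c=1,\ldots,n).
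\end{equation}
This says that $u$ vanishes on certain irreducible varieties, so the admissible polynomials form a vector space.

\begin{prop}\label{construction}
Let $M\geq2$. Every system $f$ has polar data with $\G$ of size $M^{O(1)}$ for which there is a nonzero admissible polynomial of degree at most $d/M$. When $f$ runs over a given finite set, $2^{M^{O(1)}}$ polar data suffice.
\end{prop}

\begin{proof}
Call a set \emph{thin} if a nonzero polynomial of degree at most $d/(2nM)$ vanishes on it. The Hilbert function of a reduced variety of pure dimension $n-c$ and degree $\delta$ is at most $\delta\binom{k+n-c}{n-c}$ \cite{Ch}. Comparing with $\binom{k+n}{n}$, we see that such a variety is thin if
\begin{equation}\label{thin}
\delta\leq\big(d/(2n^2M)\big)^c.
\end{equation}

Suppose that $\G_{c-1}$ has been constructed, with size $M^{O(1)}$. Choose $\pi_c$ and the bases $I=I_c$, $J=J_c$ generically. Then none of their members vanishes identically at $f$, and $\dim X_c(f)\leq n-c$ by Lemma \ref{critical}. Let $m=M^{O(1)}$ bound the sizes of $I$ and $J$. We shall cover general points of all the $(n-c)$-dimensional components $Z$ of $X_c(f)$ by sets $N_h$, except for components lying in two thin sets. The product of the $2n$ polynomials obtained for $c=1,\ldots,n$ will then be admissible.

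\emph{Step 1: bounding the order of vanishing.} Each $Z$ is the image of a component $D$ of the exceptional divisor of the normalized blowing-up of $(J)$, with $\ord_DI<\ord_DJ$. Since $J$ consists of polynomials of degree at most $md$, part (i) of the main theorem of \cite{EL} gives
$$\sum_Z\ord_D(J)\deg Z\leq(md)^c.$$
Put $a=(2n^2mM)^n$. By \eqref{thin}, the union of the $Z$ with $\ord_DJ>a$ is thin. We discard them.

\emph{Step 2: equations.} Let $e_I(x)$ and $e_J(x)$ be the multiplicities of the ideals $(I)+\m_x^a$ and $(J)+\m_x^a$ at $x$, the unit ideal having multiplicity $0$. They are at most $a^n$. By Rees' theorem \cite{Re}, they are equal exactly when the two ideals have the same integral closure. So $e_I=e_J$ on $\T\setminus X_c(f)$. Through a general point of $Z$ passes the image $\gamma$ of an arc transverse to $D$, with $\ord_\gamma I<\ord_\gamma J\leq a$. Hence $e_I<e_J$ at that point.

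The number $e_J(x)$ is the least colength in $\C[[t]]$ of an ideal $\mathfrak q$ generated by $n$ rational linear combinations of the $g(f,x+t)$, $g\in J$, and of the monomials of degree $a$ in $t$. By Nakayama's lemma, $\mathfrak q$ has colength at least $k$ if and only if $\mathfrak q+(t)^k$ does. This is a rank condition on a matrix with at most $k^n$ rows, whose entries are Taylor coefficients. So, for $k\leq a^n$, the set $\{e_J\geq k\}$ is defined by members of $\Q[\A][x]$ of degree at most $m'=ma^{n^2}$ on $\A$ and at most $m'd$ in $x$. The same holds for $e_I$. In particular both functions are upper semicontinuous.

Let $k>k'$ be the values of $e_J$ and $e_I$ at a general point of $Z$. The set $\{e_J\geq k,\ e_I\geq k'\}$ contains $Z$. Near that point it is contained in $\{e_I<e_J\}\subset X_c(f)$. So $Z$ is one of its components. For each of the at most $a^{2n}$ pairs $(k,k')$, take $c$ general rational combinations $q_1,\ldots,q_c$ of the equations of this set. Then $Z$ is a component of one of the schemes $\{q_1=\cdots=q_c=0\}$. By B\'ezout's theorem and \eqref{thin}, the union of the $Z$ that occur with multiplicity greater than $a'=a^{2n}(2n^2m'M)^n$ is thin. We discard them too.

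\emph{Step 3: transverse equations.} Fix a remaining $Z$. Suppose that $h_1,\ldots,h_j$, with $0\leq j<c$, vanish on $Z$ and have independent differentials at its general point. Near that point they define a manifold, whose tangent bundle is spanned by the derivations
$$g\longmapsto\frac{\dd h_1\wedge\cdots\wedge\dd h_j\wedge\dd g\wedge\dd x_{i_1}\wedge\cdots\wedge\dd x_{i_{n-j-1}}}{\dd x_1\wedge\cdots\wedge\dd x_n}.$$
By the multiplicity bound, the restriction of some $q_i$ to this manifold has order $l$ along $Z$, with $1\leq l\leq a'$. Applying $l-1$ suitable derivations to $q_i$, we get a polynomial $h_{j+1}$ whose restriction has order exactly one. At each step there are $(a')^{O(1)}$ possible outcomes, whatever $Z$ is, and the degrees are multiplied by $O(a')$.

We end with $M^{O(1)}$ tuples $(h_1,\ldots,h_c)$. Complete them by each of their maximal Jacobian minors $h_0$, and omit those having an entry that vanishes identically at $f$. This defines $\mathcal H_c$. Adjoining $I_c$, $J_c$ and all these entries to $\G_{c-1}$ gives $\G_c$, of size $M^{O(1)}$.

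All general choices can be made for finitely many $f$ at once. The data then depend on $f$ only through the sets of omitted tuples.
\end{proof}

\begin{prop}\label{whitney}
Fix polar data for $f$ and a nonzero admissible polynomial $u$. Let $b\mapsto(f_b,u_b)$ be an algebraic family over a smooth variety $B$, with value $(f,u)$ at $b_0$. Suppose that $\W\times\T\to\W$ is $(\G\cup\{u_b\})$-submersive for a neighborhood $\W$ of $b_0$. Then, after shrinking $\W$:
\begin{enumerate}
\item[(i)] the pair $(f_b,u_b)$ satisfies \eqref{adm} for every $b\in\W$,
\item[(ii)] the set $\{u_b\neq0\}\subset\W\times\T$ has a complex analytic Whitney stratification, compatible with $\{\phi=0\}$, such that at each point every $w\in T\W$ has a lift $v$ tangent to the stratum with $|v|\leq A|w|$ and $|v(\log u_b)|\leq A|w|$, for a fixed constant $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\X_c=X(I_c,J_c)\subset B\times\T$. Put $\X_0=B\times\T$ and $\X_{n+1}=\emptyset$, and let $\pi_{n+1}$ be the map to a point. A sequence along which $\|I_c\|/\|J_c\|\to\infty$ can be transported into the fiber of its limit. So the fiber of $\X_c$ over $b\in\W$ is $X_c(f_b)$.

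(i) Let $R_c(b)$ be the set appearing in \eqref{adm} for $(f_b,u_b)$. The closure of $R_c(b_0)$ in $\P^n$ misses some linear subspace of dimension $c$. Every point of $R_c(b)$ is transported to a point of $R_c(b_0)$ at distance $\lesssim|b-b_0|$. Hence, for $b$ near $b_0$, the closure of $R_c(b)$ misses the same subspace, and $\dim R_c(b)<n-c$.

(ii) We work in $\{u_b\neq0\}\subset\W\times\T$. Let $c\geq1$ and $p=(b,x)\in\X_c\setminus\X_{c+1}$. Lemma \ref{critical}(i) provides lifts for $\pi_{c+1}$ in the fibers, uniformly near $p$. Together with the hypothesis, this shows that $\Pi=(b,\pi_{c+1})$ is $\G_c$-submersive near $p$. We now use transport along $\Pi$.

If $p$ were in no $N_h$, $h\in\mathcal H_c$, transport in the fiber over $b$ would show that $\pi_{c+1}(R_c(b))$ contains an open subset of $\C^{n-c}$. This contradicts (i), so $p\in N_h$ for some $h$. Transport keeps $p$ in $N_h\cap\X_c$ and moves it by $\lesssim|w|$. So $\Pi|_{N_h}$ is a submersion at $p$, hence a local isomorphism, and $N_h\subset\X_c$ near $p$.

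Next, $p$ is isolated in its fiber of $\Pi|_{\X_c}$. Indeed, by (i) the components of $\X_c$ through $p$ have dimension at most $\dim B+n-c$, so the general fibers of $\Pi$ on them have bounded cardinality. Any finite set of points near $p$ in the fiber of $p$ can be transported injectively to a nearby general fiber, so the same bound holds for that fiber near $p$. Consequently every $q\in\X_c$ close to $p$ is transported to $p$ itself, and therefore $q\in N_h$. Thus $\X_c=N_h$ near $p$, and $(\Pi,h_1,\ldots,h_c)$ are local coordinates. Transport also shows that $\phi$ vanishes on $\X_c$ near $p$ if it vanishes at $p$. In the same way, $\phi$ has no zero outside $\X_1$.

Take as strata the connected components of the manifolds $\mathcal S_c=\X_c\setminus\bigcup_{c'>c}\X_{c'}$. Let $p\in\mathcal S_c$, and let $q\in\mathcal S_{c'}$ be close to $p$, with $c'<c$. Since $\G_{c'}\subset\G_c$, Lemma \ref{transport} gives for every $w$ a vector $v\in T_q\mathcal S_{c'}$ with
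$$\dd\Pi(v)=w,\qquad|v(h_i)|\lesssim|w||h_i(q)|\quad(1\leq i\leq c).$$
In our coordinates this is Verdier's condition (w), which implies the Whitney conditions \cite{Ve}. Finally, Lemma \ref{transport} applied to $\W\times\T\to\W$ gives the required lifts.
\end{proof}

\section{Fixing the family along a hypersurface}\label{fixing}

So far we know nothing about the singularities inside $\{u=0\}$. We show that $O(d^{n-1}\deg u)$ further conditions are enough to preserve them.

\begin{prop}\label{leaf}
Let $y\mapsto f_y$ be an algebraic family of tuples over an irreducible variety $Y$, and let $z\in Y$ be such that $f_z$ is a system. Let $u$ be a fixed nonzero form of degree $k$ divisible by $x_0\cdots x_n$. Put $H=\{u=0\}$ and $\Omega=\P^n\setminus H$. Let $B\to Y$ be a resolution, and suppose that each point of $B$ over $z$ has a neighborhood $\W$ such that $\W\times\Omega$ has a stratification as in Proposition \ref{whitney}(ii). Then there is a subvariety $Y'\subset Y$, of codimension at most
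$$P=k\binom{d+n-1}{n-1}$$
at $z\in Y'$, such that $f_y\sim f_z$ for all $y\in Y'$ near $z$.
\end{prop}

\begin{proof}
We may replace $Y$ by a Zariski neighborhood of $z$ whenever needed. In the chart $x_i\neq0$ we write $u$ for $u/x_i^k$.

A complex variety has a canonical Whitney stratification. It is algebraic, it is preserved by local analytic isomorphisms, and it is refined by every analytic Whitney stratification with connected strata \cite[Chapter VI]{Te}. We stratify $B\times\Omega$ by the canonical strata of $\{\phi=0\}$ and by the complement of this hypersurface. Over each $\W$ these strata inherit the bounded lifts of the hypothesis. In particular we may assume that they are all submersive over $B$.

\emph{Step 1: the limits of conormal vectors.} Let $\Lambda\subset T^*(B\times\P^n)$ be the set of limits, at points of $B\times H$, of covectors
$$\zeta=\eta+\sigma\,\dd\log u,\qquad\eta\text{ conormal to a stratum},\quad\sigma\in\C.$$
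If $\zeta$ stays bounded and $u\to0$, then $\sigma\to0$. To see this, use curve selection and evaluate $\zeta$ on the tangent vector of an analytic arc in the stratum. So $\Lambda$ does not depend on the chart. It is the union of the zero fibers of the relative conormal spaces of $u$ on the closures of the strata. By \cite{HMS} such a fiber is Lagrangian. Hence $\Lambda$ is a finite union of conormal varieties $T^*_Z$ of irreducible subvarieties $Z\subset B\times H$.

Write $\zeta=(\tau,\xi)$ according to the two factors. Evaluating $\zeta$ on the bounded lifts gives, over $\W$,
\begin{equation}\label{nonchar}
|\tau|\lesssim|\xi|+|\sigma|.
\end{equation}
So we may assume that $\xi\neq0$ for every nonzero covector of $\Lambda$. Then $(\tau,\xi)\mapsto\xi$ defines a finite map from the projectivization of $\Lambda$ onto a subvariety $\mathcal L\subset B\times\P(T^*\P^n)$, of pure dimension $\dim B+n-1$. The form $\tau\,\dd b+\xi\,\dd x$ vanishes on every subvariety of $\Lambda$. So the contact form vanishes on each fiber $\mathcal L_b$, and these fibers have pure dimension $n-1$. Since $B$ is smooth, there is a morphism $\lambda$ from $B$ to a Chow variety such that the cycle $\lambda(b)$ has support $\mathcal L_b$ \cite[I.3.17, I.3.21]{Ko}.

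\emph{Step 2: the image of $\lambda$ has dimension at most $P$.} Let $\Bbbk=\C(B)$, and let $\partial_1,\ldots,\partial_r$ be a basis of its derivations over $\C$. Let $\mathfrak a\subset\Bbbk[x_0,\ldots,x_n]$ be the saturation of the ideal generated by the forms $\partial_i\phi$, which have degree $d$. The Hilbert function of the quotient by a saturated ideal is nondecreasing. Therefore
$$\dim\mathfrak a_l-\dim\mathfrak a_{l-1}\leq\binom{l+n-1}{n-1},$$
and $u\,\mathfrak a_{d-k}$ has codimension at most $P$ in $\mathfrak a_d$. So the derivations $\partial$ with $\partial\phi\in u\,\mathfrak a_{d-k}$ form a $\Bbbk$-subspace of codimension at most $P$.

For such a $\partial$ we have, in each affine chart, $\partial\phi=u\sum a_i\partial_i\phi$ with $a_i\in\Bbbk[x]$. Work over the dense open part of $\W$ where all these data are regular. The holomorphic vector field $\partial-u\sum a_i\partial_i$ kills $\phi$, so it is tangent to the canonical strata. If $\partial_i+v_i$ are bounded lifts at some point, it follows that
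$$\partial+u\sum a_iv_i$$
is tangent to the stratum there. Hence $|\tau(\partial)|\lesssim|u|(|\xi|+|\sigma|)$, and $\tau(\partial)=0$ on $\Lambda$. This means that $\partial$, acting trivially on $\P^n$, is tangent to every $Z$. Thus $\mathcal L_b$, and with it $\lambda(b)$, is constant along the orbits of $\partial$. The generic rank of $\lambda$ is therefore at most $P$.

\emph{Step 3: the choice of $Y'$.} Let $\gamma$ be the value of $\lambda$ at a point over $z$, and let $Y'$ be the image of $\lambda^{-1}(\gamma)$ in $Y$. Consider the image of $B$ in the product of $Y$ and the Chow variety. It is irreducible of dimension $\dim Y$, and $Y'$ is its fiber over $\gamma$. By Step 2, $Y'$ has codimension at most $P$ at $z$.

Let $B'$ be a resolution of a component of $\lambda^{-1}(\gamma)$. By properness, it suffices to show that the equivalence class is constant on a small semialgebraic ball $\W'$ around any point of $B'$ over $z$. The strata pull back to a Whitney stratification of $B'\times\Omega$, with the same bounded lifts over $\W'$. Step 1 applies to it and gives sets $\Lambda'$ and $\mathcal L'$. The conormal vectors of the new strata are the pullbacks of those of the old ones. So \eqref{nonchar} shows that, over $\W'$, the fibers of $\mathcal L'$ lie in the support of $\gamma$. For dimension reasons, the components of $\mathcal L'$ are then products. Hence, over $\W'$,
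\begin{equation}\label{product}
\Lambda'=\bigcup_\alpha T^*_{\W'\times Z_\alpha}
\end{equation}
for some fixed subvarieties $Z_\alpha\subset H$.

\emph{Step 4: triviality.} Take a Whitney stratification of $H$ compatible with its components and with the $Z_\alpha$, and give $\W'\times H$ the product stratification. Put $\|u\|=|u(x)|/|x|^k$. By the \L ojasiewicz inequality there is $\theta>0$ such that, locally and for bounded covectors $\zeta=\eta+\sigma\,\dd\log u$ at a point $p$,
\begin{equation}\label{loj}
|\sigma|+\operatorname{dist}\big((p,\zeta),\Lambda'\big)\lesssim\|u(p)\|^\theta.
\end{equation}
Fix an integer $\kappa\geq2/\theta$. Let $\Gamma\subset\W'\times\P^n\times\R$ be the graph of $t=\|u\|^{1/\kappa}$, stratified by the graphs over the strata of $\W'\times\Omega$ and of $\W'\times H$. We claim that this is a Whitney stratification.

Only condition (b) along $\{t=0\}$ needs proof. Let $(p,t)$, with $t>0$, tend to a point of a stratum $S\subset\{t=0\}$, and let $(q,0)\in S$ tend to the same point. The secant joining them has length $l\geq t$. A real unit conormal vector to the stratum at $(p,t)$ has the form
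$$\operatorname{Re}\eta+\sigma\,\dd\log\|u\|-\kappa\sigma\,\dd t/t,\qquad\sigma\in\R.$$
Here $|\sigma|\leq t$, and $\dd\log\|u\|-\operatorname{Re}\dd\log u$ is bounded. So $\zeta=\eta+\sigma\,\dd\log u$ is bounded. By \eqref{loj}, $|\sigma|\lesssim t^2$ and there is $(p',\zeta')\in\Lambda'$ at distance $\lesssim t^2$ from $(p,\zeta)$. The value of our conormal vector on the secant is therefore
$$\operatorname{Re}\zeta'(p'-q)+o(l).$$
By \eqref{product} and condition (a) in $\W'\times H$, the covector $\zeta'$ is conormal to the stratum through $p'$. By condition (b) in $\W'\times H$, the first term is $o(|p'-q|)=o(l)$. This proves the claim.

The projection $\Gamma\to\W'$ is proper and submersive on every stratum. By the semialgebraic version of Thom's first isotopy lemma \cite{CS}, such a map has a semialgebraic trivialization that preserves the strata. We view it as a trivialization of $\W'\times\P^n$. It preserves each component of $H$, in particular $\{x_0=0\}$. The trace of $\{f_i=0\}$ on $\W'\times\Omega$ is a union of strata. The hypersurface $\{f_i=0\}$ is the union of the closure of this trace and of some components of $\W'\times H$. So it is preserved as well.
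\end{proof}

\section{Main theorem}\label{mainsec}

The precise form of the upper bound is as follows.

\begin{thm}\label{main2}
For every $n\geq2$ there is a constant $C_n$ such that, for all degrees $d_1,\ldots,d_s$ with sum $d\geq2$:
\begin{enumerate}
\item[(i)] for every complex system $f$ and every $\e>0$ there is a system $f'\sim f$ with
$$|f'-f|<\e\qquad\text{and}\qquad[\Q(f'):\Q]\leq\exp(C_nd^n),$$
\item[(ii)] there is a set of at most $\exp(C_nd^n)$ systems over $\overline\Q$, stable under $\operatorname{Gal}(\overline\Q/\Q)$, that meets every equivalence class.
\end{enumerate}
\end{thm}

\begin{rem}\label{reduction}
A proper algebraic subset of $\P^n$ or $\C^n$ given by equations of degree at most $d$ is the zero set of $n+1$ nonzero forms of degree $d$, dehomogenized in the affine case. So Theorem \ref{main2}, applied with total degree $(n+1)d$, implies the first part of Theorem \ref{main}.
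\end{rem}

\begin{rem}
In \cite[Theorem 11(v)]{PR} the new coefficients satisfy all the rational relations of the old ones. This is incompatible with any uniform bound, since for algebraic $f$ it forces $f'$ to be conjugate to $f$. Our proof first moves $f$, within its class, so as to increase its transcendence degree.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main2}]
Call $f$ \emph{maximal} if $\dim T_{f'}\leq\dim T_f$ for all $f'\sim f$ in some neighborhood of $f$. Every system is a limit of equivalent maximal systems. Let $\F$ be a finite set of maximal systems with distinct $T_f$. We claim that
\begin{equation}\label{claim}
\sum_{f\in\F}\deg T_f\leq\exp(O(d^n)).
\end{equation}

Put $r=\lceil\log_2\log_2d\rceil$. For $f\in\F$ and $1\leq j\leq r$, take polar data from Proposition \ref{construction} with $M=2^j$, and call their set of polynomials $\G^{(j)}$. Let $\mathcal U_j(f)\neq0$ be the space of admissible polynomials of degree at most $d/2^j$. Choose very general $u_j\in\mathcal U_j(f)$ and put $z=(f,u_1,\ldots,u_r)$. We regard $z$ as a point of the space $\C^L$ of all tuples $(f',u_1',\ldots,u_r')$ with $\deg u'_j\leq d/2^j$, so $L=O(d^n)$. We have
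\begin{equation}\label{Tz}
\deg T_f\leq\deg T_z,\qquad\dim T_z\geq\dim T_f+\sum_j\dim\mathcal U_j(f).
\end{equation}

Apply Proposition \ref{disc} at $z$ to the set $\G^{(j)}\cup\{u_j'\}$. This gives the \emph{$j$-th block} of equations $\Delta^{(j)}_1,\ldots,\Delta^{(j)}_{\mu_j}$. Their number and their degrees are at most $D_j=2^{O(j)}d^n$. As a last block take the set $\E$ of Proposition \ref{zariski}. Since $2^r\leq2\log_2d$, the number of possibilities for the polar data, the $\mu_j$ and $\E$ is $\exp(O(d))$. So we may assume that the blocks are the same for all $f\in\F$. Let $Y_j\subset\C^L$ be the zero set of the first $j$ blocks.

We first note the following.
\begin{enumerate}
\item[$(*)$] Let $Y'\subset Y_j$ be an analytic germ at $z$ on which $f'\sim f$ and $u_i'=u_i$ for $i>j$. Then $\dim Y'\leq\dim T_z$.
\end{enumerate}
Indeed, by maximality the projection of $Y'$ to $\A$ lies in a countable union of varieties of dimension at most $\dim T_f$. So this projection has rank at most $\dim T_f$. Apply Propositions \ref{disc}(ii) and \ref{whitney}(i) to resolutions of the components of $Y_j$. They show that a point of $Y_j$ near $z$ with $f'=f$ satisfies $u'_i\in\mathcal U_i(f)$ for $i\leq j$. So the fiber of the projection through $z$ has dimension at most $\sum_i\dim\mathcal U_i(f)$. By semicontinuity of the fiber dimension and \eqref{Tz}, we get $(*)$.

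Next we prove that, for a constant $C$ depending only on $n$,
\begin{equation}\label{excess}
\dim_zY_j\leq\dim T_z+p_j,\qquad p_j=C2^{-j}d^n\qquad(0\leq j\leq r).
\end{equation}
This is clear for $j=0$. For $j\geq1$, the conditions $u_i'=u_i$ for $i\geq j$ are $O(2^{-j}d^n)$ linear equations. Let $Y$ be a component of largest dimension through $z$ of the set they cut on $Y_j$. By Propositions \ref{disc} and \ref{whitney}, Proposition \ref{leaf} applies to $Y$ and to the form $x_0\cdots x_nu_j$, whose degree is $O(2^{-j}d)$. It gives $Y'\subset Y$, of codimension $O(2^{-j}d^n)$ at $z$, to which $(*)$ applies. This proves \eqref{excess}. Moreover, by Proposition \ref{zariski} and $(*)$,
$$\dim_z\big(Y_r\cap\{\E=0\}\big)\leq\dim T_z.$$

We now apply Lemma \ref{bezout} to the blocks, listed in order. A set $R$ occurring there has at most $p_{j-1}$ elements in the $j$-th block and at most $p_r$ elements in $\E$. In the $j$-th block, $\Delta^{(j)}_k$ vanishes to order at least $k$. So the product of the orders assigned to $q$ distinct members is at least $q!$. Write $D=D_j$ and $p=p_{j-1}$, and enlarge $D$ so that $D\geq p$. The $j$-th block contributes a factor at most
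$$\sum_{q\leq p}\frac{D^q}{q!}\cdot\frac{D^q}{q!}\leq\Big(\sum_{q\leq p}\frac{D^q}{q!}\Big)^2\leq\Big(\frac{eD}{p}\Big)^{2p}=\exp\big(O(j2^{-j}d^n)\big).$$
The last block contributes at most $d^{O(p_r)}=\exp(O(d^n))$, because $2^r\geq\log_2d$. Since $\sum j2^{-j}$ converges, \eqref{claim} follows.

To prove (i), we may assume that $f$ is maximal. We have $T_f\subset\{\E=0\}$, so all points of $T_f$ near $f$ are equivalent to $f$. We conclude by \eqref{claim} and \eqref{dense}.

To prove (ii), choose a maximal system $f$ in each class. The irreducible component of $T_f$ through $f$ stays connected when $\{E=0\}$ is removed. By Proposition \ref{zariski}, a dense Zariski open subset of this component consists of systems equivalent to $f$. Cut each of the distinct sets $T_f$ by a general rational affine subspace of complementary dimension. The union of these finite sets is Galois stable and meets every class, and \eqref{claim} bounds its cardinality.
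\end{proof}

Part (ii) and Remark \ref{reduction} give the following consequence.

\begin{cor}
The algebraic subsets of $\C^n$ (resp. of $\P^n_\C$) given by equations of degree at most $d$ fall into at most $\exp(O(d^n))$ classes under ambient semialgebraic homeomorphisms.
\end{cor}

\section{Optimality}\label{lower}

We prove the second part of Theorem \ref{main}. For a large integer $k$ we construct a hypersurface of degree $O(k)$ whose topology forces about $k^n/4$ independent square roots into the field of definition of its components.

\subsection{The hypersurface}
Put $m=k^n$. By Mertens' estimate, the proportion of integers in $[1,m^3]$ having a prime factor in $(m^{3/2},m^2]$ tends to $\log(4/3)>1/4$. So for large $k$ there is a block $\tau+1,\ldots,\tau+m$ of integers in $[1,m^3]$ in which at least $m/4$ integers have such a factor. This prime occurs with exponent one and divides no other integer of the block. Hence these integers are independent in $\Q^*/\Q^{*2}$. Put
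$$S_1=\{\tau+1,\ldots,\tau+k\},\qquad S_i=\{0,k^{i-1},\ldots,(k-1)k^{i-1}\}\quad(2\leq i\leq n).$$
The function $\ell=x_1+\cdots+x_n$ maps the grid $S=S_1\times\cdots\times S_n$ bijectively onto the block. Let $P_i=\prod_{a\in S_i}(x_i-a)$, and let $R$ be a polynomial of degree at most $nk$ equal to $\sqrt\ell$ on $S$. Put
$$F=\ell P_1^2-P_2^2,\qquad G=RP_1-P_2.$$

We also need a list $\mathcal A$ of affine functions, taken up to scalars. It starts with $1$, the $x_i$ and the $x_i-1$. Each further member spans the intersection of two distinct pencils, each generated by two earlier members. With $\ell_j=x_1+\cdots+x_j$ and $i,j\geq2$, we use the steps
\begin{align*}
x_1-x_i&\in\langle x_1,x_i\rangle\cap\langle x_1-1,x_i-1\rangle,\\
x_i-a&\in\langle x_i,1\rangle\cap\langle x_1-a,x_1-x_i\rangle,\\
x_1-x_2-a&\in\langle x_1-x_2,1\rangle\cap\langle x_1-a,x_2\rangle,\\
x_1-a-b&\in\langle x_1,1\rangle\cap\langle x_1-x_2-a,x_2-b\rangle,\\
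\ell_j-1&\in\langle\ell_{j-1}-1,x_j\rangle\cap\langle\ell_{j-1},x_j-1\rangle,\\
\ell_j&\in\langle\ell_j-1,1\rangle\cap\langle\ell_{j-1},x_j\rangle.
\end{align*}
All elements of the $S_i$ are obtained from $0$ and $1$ by $O(k)$ additions in total. So there is such a list with $O(k)$ members that contains $\ell$ and all the $x_i-a$, $a\in S_i$. Let $V\subset\C^n$ be the zero set of $FG\prod_{p\in\mathcal A}p$. Its degree is $O(k)$.

\subsection{The field of definition}
Let $h$ be a homeomorphism of $\C^n$ such that $W=h(V)$ is algebraic and defined over a number field $K$. It maps irreducible components onto irreducible components \cite[Lemma A8]{GL}. The Galois group permutes those of $W$. So there is an extension $K'/K$ of degree at most $(\deg V)!$ such that each component $\{p=0\}$ of $V$ has an image $\{p'=0\}$ with $p'\in K'[x]$ irreducible over $\C$. We put $1'=1$.

For irreducible $p$, the winding number of $p$ identifies $H_1(\C^n\setminus\{p=0\})$ with $\Z$. So the winding numbers of $p'\circ h$ and of $p$ agree up to a fixed sign $\epsilon_p$. An invertible regular function on an irreducible variety is constant if all its winding numbers vanish. This gives:
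\begin{enumerate}
\item[$(**)$] Suppose that $\prod p^{m_p}$ is constant on a component $Z$ of $V$ on which no factor vanishes identically. Then $\prod(p')^{\epsilon_pm_p}$ is constant on $h(Z)$, with value in $K'^*$.
\end{enumerate}

We deduce that if three distinct members $p_1,p_2,p_3$ of $\mathcal A$ lie in a pencil, then so do $p_1',p_2',p_3'$. Suppose first that the three hyperplanes meet, and number them so that $p'_2$ has the largest degree. Apply $(**)$ to $p_1/p_3$ on $\{p_2=0\}$. Since $p_1'p_3'$ has a zero on $\{p_2'=0\}$, the two signs are equal. So $p_2'$ divides a nonzero polynomial $p_1'-\alpha p_3'$, and by degrees it is proportional to it. For two parallel hyperplanes $\{p_1=0\}$ and $\{p_2=0\}$, the same argument with $p_3=1$ shows that $1,p_1',p_2'$ are dependent. This covers the remaining pencils.

In particular we can normalize $y_i=x_i'$ so that $(x_i-1)'=y_i-1$. Evaluation on $h(\{0,1\}^n)$ shows that $1,y_1,\ldots,y_n$ are linearly independent. By induction along the list, $p'$ is proportional to $p(y_1,\ldots,y_n)$ for every $p\in\mathcal A$. Therefore, for $v\in S$, the point $h(v)$ is the only solution of $y=v$, and so it is $K'$-rational.

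On a component $Z$ of $\{F=0\}$ we have $\ell P_1^2/P_2^2=1$. By $(**)$ there are $\alpha_Z\in K'^*$ and a Laurent monomial $\rho$ in the $y_1-a$, $a\in S_1$, and the $y_2-b$, $b\in S_2$, such that
\begin{equation}\label{square}
\ell(y)=\alpha_Z\rho^2\quad\text{on }h(Z).
\end{equation}

Fix $v\in S$. The plane curve $\Gamma=\{F=0,\ x_3=v_3,\ldots,x_n=v_n\}$ has a node at $v$, with branches $P_2=\pm\sqrt\ell\,P_1$. The hypersurface $\{G=0\}$ is smooth at $v$. Let $q$ be the irreducible factor of $G$ vanishing there. It has order one on the branch $P_2=-\sqrt\ell\,P_1$, and larger, possibly infinite, order on the other branch. Finite orders are winding numbers. So the curve $h(\Gamma)$, which is defined over $K'$, has two branches at $h(v)$, and $q'$ has order one on exactly one of them. That branch is fixed by $\operatorname{Gal}(\overline\Q/K')$. It lies in some $h(Z)$, and no factor of $\rho$ vanishes identically on it. By \eqref{square}, $\rho$ has a finite nonzero limit along it, and this limit belongs to $K'$. Thus $\ell(v)/\alpha_Z$ is a square in $K'$.

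There are at most $2k+1$ components $Z$. Taking quotients $\ell(v)/\ell(v')$ for points attached to the same component, we find at least $k^n/4-2k-1$ rational numbers that are independent in $\Q^*/\Q^{*2}$ and are squares in $K'$. Since $n\geq2$, we conclude that for large $k$
$$[K:\Q]\geq\frac{2^{k^n/4-2k-1}}{(\deg V)!}\geq\exp(k^n/8).$$

In the projective case take the union of the closure of $V$ and of $\{x_0=0\}$. A homeomorphism of $\P^n$ acts by $\pm1$ on $H_{2n-2}(\P^n)$, so it maps the component $\{x_0=0\}$ onto a hyperplane. This hyperplane is defined over the field $K'$ of definition of the components. After a linear change of coordinates over $K'$ we are in the affine situation, with $(\deg V+1)!$ in place of $(\deg V)!$. Taking $k$ proportional to $d$ completes the proof of Theorem \ref{main}. \qed

\end{document}
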